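\documentclass{amsart}

\usepackage{amsfonts,amssymb,enumerate}
\usepackage{tikz}
\usepackage[colorlinks,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{theorem:main}{Main Theorem}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}

\title{Pseudo-Anosov homeomorphisms of combs that are not virtual lifts}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short, elementary proof of the theorem of Leininger and Reid that
answers Farb's question on stretch factors and branched covers. The proof also
gives the sharp range of genera.
\end{abstract}

\maketitle

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction}
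%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

Write $S_g$ for the closed orientable surface of genus $g$. Following Leininger
and Reid \cite{LR}, call a pseudo-Anosov homeomorphism $f$ of $S_g$ a
\emph{virtual lift} when $pf^n=\phi p$ for some $n>0$, some branched cover
$p\colon S_g\to\Sigma$ of degree at least two, and some pseudo-Anosov
homeomorphism $\phi$ of $\Sigma$. As in \cite{LR}, the surface $\Sigma$ may be
nonorientable, and $\phi$ may have one-pronged singularities at marked points.

By a theorem of Franks and Rykken \cite{FR}, a pseudo-Anosov homeomorphism of
$S_g$, $g\geq 2$, with orientable foliations and quadratic stretch factor is a
virtual lift from a torus. Farb asked whether, more generally, $f$ has to be a
virtual lift once $g$ is large compared with the algebraic degree $d$ of its
stretch factor $\lambda(f)$; see \cite[Conjecture~1.5]{St}. Leininger and Reid
found counterexamples with orientable foliations for all even $d\geq4$ and all
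$g\geq \frac d2+2$. We give a new proof of their theorem, in a slightly larger
range.

\begin{theorem:main}
Let $d\geq 4$ be even and let $g\geq\max\{\frac d2,3\}$. Then $S_g$ has a
pseudo-Anosov homeomorphism with orientable stable and unstable foliations
which is not a virtual lift and whose stretch factor has degree $d$ over $\Q$.
\end{theorem:main}

The bound on $g$ is sharp (Remark~\ref{R:sharp}), and up to isomorphism the
trace field $\Q(\lambda+\lambda^{-1})$ can be any totally real field of degree
$\frac d2$ (Theorem~\ref{T:field}).

Yazdi independently found counterexamples of degree $6$; we know this work only
through the account in \cite{LR}. The proof in \cite{LR} obtains the degree from
a theorem of Strenner \cite{St}, and it excludes quotients by means of
subsurface projections, short curves in hyperbolic $3$--manifolds and Dehn
filling. We use none of these, but we keep the idea of following the flat metric
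down to the quotient.

The construction closest to ours is that of Lanneau and Liechti \cite{LL}, who
realize every even degree $d\leq 2g$ in every component of every stratum of
Abelian differentials. Our surfaces have the same shape as those in
\cite[\S3]{LL}, and the device of repeating a parameter, so as to raise the
genus without raising the degree, also appears there. They control the degree
with Hilbert's irreducibility theorem and a signature criterion, whereas we
start from a number field and solve for the surface. That every totally real
field is a trace field was proved by Pankau \cite{Pa}. Cone points have been
used before to rule out translation coverings, for instance by Hooper
\cite[\S8]{Ho}. The proof below does not depend on any result of these papers.

Here is the idea. We glue $g$ rectangles into a comb-shaped translation surface
with a single cone point. A nontrivial quotient either comes from a flat torus
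or is totally branched at that point. In the first case the widths of the
rectangles are commensurable. In the second, the lengths of the horizontal
segments leaving the cone point have a rotational symmetry. Both possibilities
are excluded by inspection. A partial fraction expansion supplies side lengths
for which the construction of Thurston and Veech \cite{Th,Ve} gives an affine
pseudo-Anosov homeomorphism with the required degree.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Cone points and branched covers}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

A \emph{translation surface} $X$ is a closed connected surface obtained from
Euclidean polygons by gluing sides in pairs by translations. Suppose that $f$ is
an affine homeomorphism of $X$ whose derivative lies in $\mathrm{SL}_2(\R)$ and
has trace greater than $2$. Then $f$ is pseudo-Anosov: its invariant foliations
are the linear foliations in the two eigendirections, which are orientable, and
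$\lambda(f)$ is the larger eigenvalue. We call such an $f$ an \emph{affine
pseudo-Anosov}.

We first recall a standard fact. We write $\theta(u)$ for the cone angle at a
point $u$, and $\deg_u(p)$ for the local degree of $p$ at $u$.

\begin{lemma}\label{L:metric}
Let $f$ be an affine pseudo-Anosov of $X$ with perpendicular eigendirections.
Suppose that $pf^n=\phi p$, where $n>0$, $p\colon X\to\Sigma$ is a branched
cover and $\phi$ is pseudo-Anosov. Then $\Sigma$ has a Euclidean cone metric,
with all angles in $\pi\Z$, for which $p$ is a local isometry away from its
branch points. In particular,
\begin{equation}\label{E:angles}
\theta(u)=\deg_u(p)\,\theta(p(u))\qquad\text{for all }u\in X.
\end{equation}
\end{lemma}

\begin{proof}
Let $\gamma\subset X$ be a lift of a compact arc in a stable leaf of $\phi$. The
diameter of $f^{nj}(\gamma)$ tends to $0$ as $j\to\infty$, so $\gamma$ has no
extent in the expanding direction of $f$. Thus the stable foliation of $\phi$
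pulls back to that of $f$, and the same goes for the unstable foliations. Each
invariant foliation of a pseudo-Anosov homeomorphism has a unique transverse
measure up to scale \cite[Expos\'e~12]{FLP}. We may therefore scale the two
transverse measures of $\phi$ so that they pull back to those of $f$. They then
define the required metric, in which a point with $k$ prongs has angle $k\pi$.
\end{proof}

Now suppose that $X$ has exactly one cone point $x$, of angle $m\pi>2\pi$. There
are $m$ horizontal rays leaving $x$, counting both those that point left and
those that point right. Number them $\alpha_j$, $j\in\Z/m\Z$, in
counterclockwise order, so that consecutive rays make an angle $\pi$. Assume
that each $\alpha_j$ returns to $x$, and let $\ell_j$ be its length up to the
first return. We call $(\ell_j)_{j\in\Z/m\Z}$ the \emph{length sequence} of $X$.

\begin{proposition}\label{P:criterion}
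With $X$ as above, suppose that
\begin{enumerate}[\rm (i)]
\item some ratio $\ell_i/\ell_j$ is irrational, and
\item no nontrivial cyclic shift preserves the length sequence.
\end{enumerate}
Then no affine pseudo-Anosov of $X$ is a virtual lift.
\end{proposition}

\begin{proof}
Let $f$ be an affine pseudo-Anosov, and suppose that $pf^n=\phi p$ as in the
definition of a virtual lift. Composing the charts of $X$ with a linear map that
fixes the horizontal axis pointwise, we can make the eigendirections of $f$
perpendicular without changing the length sequence. Give $\Sigma$ the metric of
Lemma~\ref{L:metric}, set $y=p(x)$, and write $\theta(y)=k\pi$. By
\eqref{E:angles}, every point of $\Sigma$ other than $y$ has angle $\pi$ or
$2\pi$.

Suppose first that $k\leq2$. Let $\Sigma'\to\Sigma$ be the branched cover
corresponding to the kernel of the linear holonomy of $\Sigma$. Since $X$ has
trivial linear holonomy, $p$ factors through a branched cover
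$p'\colon X\to\Sigma'$; in particular $\Sigma'$ is closed. A small loop about a
point of angle $2\pi$ has trivial holonomy, and one about a point of angle $\pi$
has holonomy of order two. Hence every point of $\Sigma'$ has angle $2\pi$, and
$\Sigma'$ is a flat torus $\R^2/\Lambda$. The derivative of $p'$ is a constant
orthogonal matrix, so the loops $\alpha_j$ map to parallel closed geodesics of
lengths $\ell_j$. Parallel vectors of the lattice $\Lambda$ have commensurable
lengths, and this contradicts (i).

Now suppose that $k\geq3$. By \eqref{E:angles}, every preimage of $y$ has angle
at least $3\pi$. Therefore $p^{-1}(y)=\{x\}$ and $m=k\deg(p)$, and near $x$ the
map $p$ is the quotient by the rotation through $k\pi$. Consequently the unit
speed paths $p\alpha_j$ and $p\alpha_{j+k}$ have the same initial segment. Until
it returns to $y$, each of these paths goes straight through points of angle
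$2\pi$ and turns back at points of angle $\pi$, so it is determined by its
initial segment. The two paths thus first return to $y$ at the same time. As
$p^{-1}(y)=\{x\}$, this says that $\ell_j=\ell_{j+k}$ for all $j$. But
$\deg(p)>1$ gives $0<k<m$, which contradicts (ii).
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Translation surfaces from combs}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

Fix $g\geq3$ and positive numbers $w_0,\dots,w_{g-1}$ and $h_1,\dots,h_{g-1}$,
and put $h_0=0$. Let $R_i$ be the rectangle $[0,w_i]\times[0,1+h_i]$. Glue the
top of each $R_i$ to its bottom. Below height $1$, glue the right side of $R_i$
to the left side of $R_{i+1}$, with indices taken modulo $g$. Above height $1$,
glue the right side of $R_i$ to its own left side. We call the resulting
translation surface a \emph{comb}; see Figure~\ref{F:comb}.

\begin{figure}[ht]
\begin{center}
\begin{tikzpicture}[scale=1.1]
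\fill[gray!15] (0,0) rectangle (8,1.2);
\draw (1.6,1.2) -- (0,1.2) -- (0,0) -- (8,0) -- (8,1.2);
\foreach \xa/\xb/\yt/\idx in {1.6/3.8/2.9/1, 3.8/5.2/2.1/2, 5.2/8/2.5/3}{
  \draw (\xa,1.2) -- (\xa,\yt) -- (\xb,\yt) -- (\xb,1.2);
  \draw[dashed] (\xa,1.2) -- (\xb,1.2);
  \draw[dotted] (\xa,0) -- (\xa,1.2);
  \path (\xa,0) -- node[below] {$a_{\idx}$} (\xb,0);
  \path (\xa,1.2) -- node[above] {$b_{\idx}$} (\xb,1.2);
  \path (\xa,\yt) -- node[above] {$a_{\idx}$} (\xb,\yt);
  \foreach \yy in {0,1.2,\yt}{
    \fill (\xa,\yy) circle (.045);
    \fill (\xb,\yy) circle (.045);
  }
}
\fill (0,0) circle (.045);
\fill (0,1.2) circle (.045);
\node[below] at (.8,0) {$a_0$};
\node[above] at (.8,1.2) {$b_0=a_0$};
\end{tikzpicture}
\caption{A comb with $g=4$. The shaded base and each of the three teeth close up
into horizontal cylinders. All the dots are the same point of the surface.}
\label{F:comb}
\end{center}
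\end{figure}

Vertically, the comb decomposes into the cylinders $R_i$, of width $w_i$ and
circumference $1+h_i$. Horizontally, it decomposes into the \emph{base}, a
cylinder of height $1$ and circumference $w_0+\dots+w_{g-1}$, and $g-1$
\emph{teeth}, which are cylinders of height $h_i$ and circumference $w_i$.

\begin{lemma}\label{L:comb}
The comb has genus $g$ and a single cone point, and its length sequence is
\[
(w_0,\ w_{g-1},w_{g-1},\dots,w_1,w_1,\ w_0,\ w_1,w_1,\dots,w_{g-1},w_{g-1}).
\]
If the $w_i$ are distinct, then no nontrivial cyclic shift preserves this
sequence.
\end{lemma}

\begin{proof}
Let $a_i$ and $b_i$ be the horizontal segments crossing $R_i$ at heights $0$ and
$1$, so that $a_0=b_0$. The base has $a_0,\dots,a_{g-1}$ along its bottom and
$b_0,\dots,b_{g-1}$ along its top. The $i$th tooth has bottom $b_i$ and top
$a_i$. For each of these $2g-1$ segments $s$, let $s^+$ and $s^-$ be the rays
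along $s$ that point right and left. A counterclockwise turn through $\pi$
carries $s^+$ to $t^-$, where $t$ precedes $s$ along the bottom of the cylinder
above $s$. It carries $s^-$ to $t^+$, where $t$ follows $s$ along the top of the
cylinder below $s$. Starting from $a_0^+$, we therefore meet
\[
a_0^+,\ a_{g-1}^-,a_{g-1}^+,\dots,a_1^-,a_1^+,\ a_0^-,\
b_1^+,b_1^-,\dots,b_{g-1}^+,b_{g-1}^-
\]
and then return to $a_0^+$. All $4g-2$ rays occur in this cycle. So there is a
single vertex, its angle is $(4g-2)\pi$, the genus is $g$ by the Gauss--Bonnet
formula, and the length sequence is as stated.

If the $w_i$ are distinct, a nontrivial shift preserving the sequence must
exchange the two occurrences of $w_0$. One of them is followed by $w_{g-1}$ and
the other by $w_1$, and these differ because $g\geq3$.
\end{proof}

The side lengths will come from the next lemma. Its proof is the classical
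observation that polynomials with interlacing roots have a quotient whose
residues all have the same sign.

\begin{lemma}\label{L:fractions}
Let $K$ be a totally real number field of degree $r\geq2$, and let $g\geq r$.
There are a real algebraic integer $\mu$ with $\Q(\mu)\cong K$, and distinct
pairs of rational numbers $(c_i,e_i)$, $0\leq i\leq g-1$, such that $c_i>0$ for
all $i$, $0=e_0<e_i<\mu$ for $i\geq1$, and
\begin{equation}\label{E:sum}
\sum_{i=0}^{g-1}\frac{c_i}{\mu-e_i}=1.
\end{equation}
\end{lemma}

\begin{proof}
Take an algebraic integer generating $K$, and add a large integer to it so that
its minimal polynomial $P$ has positive roots $\mu_1<\dots<\mu_r$. Put
$\mu=\mu_r$, and choose rational numbers
\[
0=e_0<\mu_1<e_1<\mu_2<\dots<e_{r-1}<\mu_r .
\]
With $Q(t)=\prod_{i=0}^{r-1}(t-e_i)$ we have
\[
\frac{P(t)}{Q(t)}=1-\sum_{i=0}^{r-1}\frac{c_i}{t-e_i},
\qquad\text{where}\quad c_i=-\frac{P(e_i)}{Q'(e_i)}\in\Q .
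\]
The signs of $P(e_i)$ and $Q'(e_i)$ are $(-1)^{r-i}$ and $(-1)^{r-i-1}$, so
$c_i>0$. Setting $t=\mu$ proves the lemma for $g=r$. For $g>r$, write $c_{r-1}$
as a sum of $g-r+1$ distinct positive rational numbers and split the last term
accordingly.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Proof of the main theorem}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

Totally real fields exist in every degree $r\geq2$. For instance, the polynomial
$\prod_{j=1}^r(t-4j)-2$ is Eisenstein at $2$, and it has $r$ real roots because
its values at $2,6,\dots,4r+2$ alternate in sign. The Main Theorem therefore
follows from the next statement, with $r=\frac d2$.

\begin{theorem}\label{T:field}
Let $K$ be a totally real number field of degree $r\geq2$, and let
$g\geq\max\{r,3\}$. Then $S_g$ has a pseudo-Anosov homeomorphism $f$ with
orientable foliations which is not a virtual lift, and whose stretch factor
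$\lambda$ has degree $2r$ and satisfies $\Q(\lambda+\lambda^{-1})\cong K$.
\end{theorem}

\begin{proof}
Take $\mu$, $c_i$ and $e_i$ from Lemma~\ref{L:fractions}, identify $K$ with
$\Q(\mu)$, and let $X$ be the comb with
\[
w_i=\frac{c_i\,\mu}{\mu-e_i},\qquad h_i=\frac{e_i}{\mu-e_i}.
\]
Since $\mu$ is irrational, the number
$w_i^{-1}=c_i^{-1}-e_ic_i^{-1}\mu^{-1}$ determines the pair $(c_i,e_i)$, and it
is rational only when $i=0$. So the $w_i$ are distinct and $w_1/w_0$ is
irrational. By Lemma~\ref{L:comb} and Proposition~\ref{P:criterion}, $X$ has
genus $g$ and no affine pseudo-Anosov of $X$ is a virtual lift. It remains to
find one with the right stretch factor.

The base of $X$ has circumference $\mu$, by \eqref{E:sum}. Choose an integer
$N>0$ such that all the numbers $Nc_i$ and $Ne_i/c_i$ are integers, and note that
\[
N\mu\,h_i=\frac{Ne_i}{c_i}\,w_i,\qquad Nw_i=Nc_i\,(1+h_i).
\]
Thus $N\mu$ times the height of any horizontal cylinder is an integer multiple
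of its circumference, and so is $N$ times the width of any vertical cylinder.
It follows that the shears
\[
\begin{pmatrix}1&N\mu\\0&1\end{pmatrix}\qquad\text{and}\qquad
\begin{pmatrix}1&0\\N&1\end{pmatrix}
\]
act on the horizontal and on the vertical cylinders, respectively, fixing their
boundaries pointwise. They therefore define affine homeomorphisms $T_h$ and
$T_v$ of $X$.

Let $q$ be a prime that is unramified in $K$ and does not divide the norm of
$\mu$; this excludes only finitely many primes. Put $f=T_h^qT_v$. Its derivative
has trace $2+qN^2\mu>2$, so $f$ is an affine pseudo-Anosov, and its stretch
factor satisfies
\[
\lambda+\lambda^{-1}=2+qN^2\mu,\qquad\text{that is,}\qquad
(\lambda-1)^2=qN^2\mu\lambda .
\]
The first equation shows that $\Q(\lambda+\lambda^{-1})=K$, that $\lambda$ has
degree at most two over $K$, and that $\lambda$ is an algebraic unit. If
$\lambda$ were in $K$, the second equation would make $q\mu\lambda$ a square in
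$K$. This is impossible, because $q\mu\lambda$ would have valuation $1$ at each
prime of $K$ above $q$. Hence $\lambda$ has degree $2r$ over $\Q$.
\end{proof}

\begin{remark}
The case $d=4$, which already answers Farb's question, is especially concrete.
Let $\tau=\frac{1+\sqrt5}2$ and $\mu=\tau^2$, so that
$\frac1\mu+\frac1{\mu-1}=1$. For any $g\geq3$ and any distinct positive rational
numbers $c_1,\dots,c_{g-1}$ with sum $1$, the proof applies with $q=2$ to the
comb with $w_0=1$, and with $w_i=c_i\tau$ and $h_i=\tau^{-1}$ for $i\geq1$.
\end{remark}

\begin{remark}\label{R:sharp}
Neither bound on $g$ in the Main Theorem can be relaxed. If the foliations of $f$ are
orientable, then $\lambda(f)$ or $-\lambda(f)$ is an eigenvalue of $f$ on
$H^1(S_g;\R)$, so $d\leq2g$. In genus two, every pseudo-Anosov homeomorphism
commutes with a hyperelliptic involution, and so it is a lift from the sphere
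with six marked points.
\end{remark}

\begin{thebibliography}{FLP}

\bibitem[FLP]{FLP}
A.~Fathi, F.~Laudenbach and V.~Po\'enaru, \emph{Thurston's work on surfaces},
Mathematical Notes 48, Princeton University Press, 2012.

\bibitem[FR]{FR}
J.~Franks and E.~Rykken, \emph{Pseudo-Anosov homeomorphisms with quadratic
expansion}, Proc. Amer. Math. Soc. \textbf{127} (1999), 2183--2192.

\bibitem[Ho]{Ho}
W.~P. Hooper, \emph{Grid graphs and lattice surfaces}, Int. Math. Res. Not.
(2013), 2657--2698; arXiv:0811.0799.

\bibitem[LL]{LL}
E.~Lanneau and L.~Liechti, \emph{Trace field degrees of Abelian differentials},
arXiv:2202.05547.

\bibitem[LR]{LR}
C.~J. Leininger and A.~W. Reid, \emph{Pseudo-Anosov homeomorphisms not arising
from branched covers}, Groups Geom. Dyn. \textbf{14} (2020), 151--175;
arXiv:1711.06881.

\bibitem[Pa]{Pa}
J.~Pankau, \emph{Salem number stretch factors and totally real fields arising
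from Thurston's construction}, Geom. Topol. \textbf{24} (2020), 1695--1716;
arXiv:1711.06374.

\bibitem[St]{St}
B.~Strenner, \emph{Algebraic degrees of pseudo-Anosov stretch factors}, Geom.
Funct. Anal. \textbf{27} (2017), 1497--1539; arXiv:1506.06412.

\bibitem[Th]{Th}
W.~P. Thurston, \emph{On the geometry and dynamics of diffeomorphisms of
surfaces}, Bull. Amer. Math. Soc. \textbf{19} (1988), 417--431.

\bibitem[Ve]{Ve}
W.~A. Veech, \emph{Teichm\"uller curves in moduli space, Eisenstein series and
an application to triangular billiards}, Invent. Math. \textbf{97} (1989),
553--583.

\end{thebibliography}

\end{document}
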